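# When does Bloch-Redfield stay positive? Two levels, three levels, and a fourth-order repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitney showed that the Bloch-Redfield equation preserves positivity for one two-level model, if the time dependence of its parameters is kept. He asked whether this holds for arbitrary systems. We show that it does not. For generic systems with three or more levels, the equation gives negative probabilities at short times, at every non-zero coupling and for every environment of finite variance. In contrast, we prove complete positivity at all times for the weakly coupled spin-boson model with any bias and any continuous, integrable memory kernel whose spectrum is positive at the Bohr frequencies. In Whitney's own model this holds at every noise strength. Finally, depolarizing noise of *fourth* order in the coupling makes the weak-coupling equation completely positive at all times, for every finite system and every environment with a finite memory time. The order four is optimal.

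## 1. Introduction

A master equation is meant to predict probabilities, so these should not come out negative. There are two versions of this demand on the map from the initial density matrix to that at time $t$:

- *positivity*: positive matrices are mapped to positive matrices;
- *complete positivity*: the same holds when the system is entangled with an idle partner.

An equation of Lindblad form with non-negative rates meets both [1]. The Bloch-Redfield equation [2] is what second-order perturbation theory delivers, and it usually has a negative rate [3]. Its parameters, however, start at zero and build up over the environment's memory time. Whitney [4] stressed that a negative rate then need not imply a negative probability.

He treated an unbiased spin-half in a field $B$, with Lorentzian noise of power $S_0$ and memory time $t_{\rm m}$, at infinite temperature. Expanding in $Bt_{\rm m}\ll1$ and $S_0t_{\rm m}\ll1$, he found that positivity is preserved. He closed by asking whether an arbitrary Bloch-Redfield equation is positive, or even completely positive. That question is our subject.

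### 1.1. Outline and results

Section 2 fixes the notation and Section 3 gives a test for complete positivity. We then prove four results. Each concerns the exact solution of the master equation.

1. Whitney's model, with any bias, is completely positive at all times if *either* $Bt_{\rm m}\le3.6$ *or* $S_0t_{\rm m}\le2$ (Section 4).
2. The spin-boson model with general quantum noise is completely positive at all times below a threshold coupling, if the noise spectrum is positive at the Bohr frequencies (Section 5).
3. Positivity fails whenever the Hamiltonian connects one eigenspace of the coupling operator to two others. Replacing Whitney's spin-half by a spin-one is enough (Section 6).
4. An explicit fourth-order term restores complete positivity for any finite system. No correction of smaller order does so in general (Section 7).

### 1.2. Relation to the literature

Hall [5] showed that positivity implies complete positivity in Whitney's model. He and others [6] gave criteria for classes of time-dependent two-level equations. Complete positivity is also known for a two-level atom decaying in the rotating-wave approximation [7]. For a model of adiabatic elimination it is supported by numerics and a short-time expansion [8].

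For general systems, the solution is completely positive *to second order* in the coupling [9]. Numerically, appreciable violations appear when perturbation theory breaks down [10]. The closest recent work is by Kaplanek and Pollack [11], who give a criterion for the solution to stay *near* a completely positive map. These results leave open the sign of the small eigenvalues, on which Whitney's question turns.

The usual repairs replace the generator by one of Lindblad form [12–16]. This changes it at second order, at a known cost in accuracy [17]. Other repairs act on the map, by exponentiating its second-order term [11, 18] or by projecting it onto the physical maps [19]. Ours is an explicit time-local equation whose second-order generator is unchanged.

We borrow three ideas. The test in Section 3 is the condition for fermionic Gaussian channels [20], with the Pauli matrices regarded as three Majorana operators. Adding white noise to make a map or generator physical goes back to Refs. [21, 22]. The error estimate in Appendix B follows Refs. [13, 23] (see also [12]). We prove the versions that we need.

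## 2. The Bloch-Redfield equation with time-dependent parameters

An $N$-level system with Hamiltonian $H$ couples to its environment through $\lambda\Gamma x$, where $\Gamma$ and $x$ are Hermitian and $\lambda>0$. The initial state is factorized, the environment's initial state is stationary, and $\langle x\rangle=0$.

The memory kernel $\alpha(\tau)=\langle x(\tau)x(0)\rangle$ is a positive-definite function. Throughout we assume that it is continuous, with $0<\alpha_0\equiv\alpha(0)<\infty$. In the interaction picture $\Gamma(t)=e^{iHt}\Gamma e^{-iHt}$, and the Bloch-Redfield equation reads

$$
\dot\rho=\lambda^2\mathcal L(t)\rho,\qquad
\mathcal L(t)\rho=-\big[\Gamma(t),\,\Xi(t)\rho-\rho\,\Xi^\dagger(t)\big],\qquad
\Xi(t)=\int_0^t\! du\,\alpha(t-u)\Gamma(u). \tag{1}
$$

We write its solution as $\rho(t)=\Lambda(t)\rho(0)$. A *channel* is a completely positive, trace-preserving map. We also define

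$$
m_0=\int_0^\infty\! d\tau\,|\alpha(\tau)|,\qquad m_1=\int_0^\infty\! d\tau\,\tau|\alpha(\tau)|,\qquad S(\omega)=\int_{-\infty}^\infty\! d\tau\,\alpha(\tau)e^{i\omega\tau}.
$$

If $m_0<\infty$, the unsymmetrized spectrum $S$ is continuous and non-negative. If $m_1<\infty$, the memory time is $t_{\rm m}=m_1/m_0$.

## 3. Complete positivity of a two-level system from a $3\times3$ matrix

Any two-level generator that preserves trace and Hermiticity can be written as

$$
\dot\rho=-i[h\cdot\sigma,\rho]+\sum_{jk}K_{jk}\Big(\sigma_j\rho\sigma_k-\tfrac12\{\sigma_k\sigma_j,\rho\}\Big), \tag{2}
$$

with $h$ real and $K$ Hermitian. If $K\geq0$ at all times, the evolution is a channel [1]. The Bloch vector $r$ obeys

$$
\dot r_l=-\big[({\rm tr}\,G-G^T)r\big]_l-2\sum_{jk}\epsilon_{jkl}\,{\rm Im}K_{jk},\qquad Gv\equiv2({\rm Re}K)v-2h\times v .
$$

Every real $G$ with $G+G^T=4\,{\rm Re}K$ arises from some $h$.

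Now encode the state in the matrix $Z_{jk}=\delta_{jk}-i\sum_l\epsilon_{jkl}r_l$. If $R$ is the antisymmetric matrix associated with $r$, then $GR+RG^T$ is the one associated with $({\rm tr}\,G-G^T)r$. The Bloch equation is therefore equivalent to

$$
\dot Z=-GZ-ZG^T+4K. \tag{3}
$$

Let $\partial_tX(t,s)=-G(t)X(t,s)$, with $X(s,s)=1$. The solution of Eq. (3) is

$$
Z(t)=X(t,0)Z(0)X(t,0)^T+W(t),\qquad W(t)=4\int_0^t\!ds\,X(t,s)K(s)X(t,s)^T. \tag{4}
$$

**Test.** *If $W(t)\ge0$, the evolution from $0$ to $t$ is completely positive.*

To prove this, we reach the same map along a path with non-negative rates. Fix $t$ and write $X=X(t,0)$, which is real with $\det X>0$. Since ${\rm Re}Z=1$ at all times, ${\rm Re}W=1-XX^T$. For $0\le u\le1$ define

$$
F(u)=\big[u+(1-u)XX^T\big]^{1/2},\qquad \tilde G=F^{-1}F',\qquad \tilde K=\tfrac14F^{-1}WF^{-1}\ge0 .
$$

As $(F^2)'={\rm Re}W$, we have $\tilde G+\tilde G^T=4\,{\rm Re}\tilde K$. So $(\tilde G,\tilde K)$ generates a channel in the fictitious time $u$. Along this path Eq. (3) gives $(FZF)'=W$, so the channel is $Z\mapsto F(0)ZF(0)+W$.

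By polar decomposition $X=F(0)O$ with $O\in SO(3)$. The map $Z\mapsto OZO^T$ rotates the Bloch vector, so it is unitary. The composition of these two channels is Eq. (4). ∎

### 3.1. Writing the test as a quadratic form

Any two-level system with traceless $\Gamma\neq0$ can be rotated and rescaled into the spin-boson form

$$
H=-\tfrac12B\sigma_z,\qquad \Gamma=\sigma_x\sin\theta+\sigma_z\cos\theta,\qquad B\ge0. \tag{5}
$$

Then $\Gamma(t)=a(t)\cdot\sigma$ and $\Xi(t)=\xi(t)\cdot\sigma$, where

$$
a(t)=(\sin\theta\cos Bt,\ \sin\theta\sin Bt,\ \cos\theta),\qquad \xi(t)=\int_0^t\!du\,\alpha(t-u)a(u).
$$

Eq. (1) has the form (2) with $K=\lambda^2(\xi a^T+a\xi^\dagger)$ and $h=\lambda^2a\times{\rm Re}\,\xi$. The Lamb shift $h$ cancels one of the two terms of ${\rm Re}K$ in $G$, leaving

$$
G=4\lambda^2\,a\,({\rm Re}\,\xi)^T .
$$

This rank-one structure will let us express the test through a single scalar function.

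Fix $t$ and $v\in\mathbb C^3$. With dot products taken without conjugation, define

$$
f(s)=X(t,s)^T\bar v,\qquad p_s(u)=a(u)\cdot f(s),\qquad g(s)=p_s(s).
$$

We have $f'=G^Tf=4\lambda^2g\,{\rm Re}\,\xi$. Hence, for all real $u$,

$$
p_s(u)-p_{s'}(u)=4\lambda^2\int_{s'}^s\!dw\,g(w)\;a(u)\cdot{\rm Re}\,\xi(w). \tag{6}
$$

Eq. (4) gives

$$
v^\dagger Wv=8\lambda^2\,{\rm Re}\int_0^t\!ds\int_0^s\!du\;\bar g(s)\alpha(s-u)p_s(u).
$$

We split $p_s(u)=g(u)+[p_s(u)-g(u)]$ and use Eq. (6) with $s'=u$. This yields the exact identity

$$
v^\dagger W(t)v=4\lambda^2\,[Q(g)+E], \tag{7}
$$

in which

$$
Q(g)=\int_0^t\!\!\int_0^t\!ds\,du\;\bar g(s)\alpha(s-u)g(u)\ \ge 0,
$$

$$
E=2\,{\rm Re}\!\int_0^t\!ds\!\int_0^s\!du\,\bar g(s)\alpha(s-u)\big[p_s(u)-g(u)\big]
=8\lambda^2\,{\rm Re}\!\int_0^t\!ds\!\int_0^s\!dw\,\bar g(s)k(s,w)g(w), \tag{8}
$$

$$
k(s,w)=\int_0^w\!\!\int_0^w\!du\,du'\;\alpha(s-u)\,{\rm Re}\,\alpha(w-u')\;a(u)\cdot a(u'). \tag{9}
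$$

So it suffices to show that $Q(g)+E\ge0$.

## 4. Two-level system with Lorentzian noise: beyond weak noise

Whitney's environment has $\lambda^2\alpha(\tau)=(S_0/2t_{\rm m})\,e^{-|\tau|/t_{\rm m}}$. His system is Eq. (5) with $\theta=\pi/2$.

**Result 1.** *For this environment, let $b=Bt_{\rm m}$. Then $\Lambda(t)$ is completely positive for all $t\ge0$ and all $\theta$, provided that*

$$
2S_0t_{\rm m}\big(b\,e^{-3\pi/(2b)}-1\big)\le1+b^2. \tag{10}
$$

*This holds for every $S_0$ if $b\le3.6$, and for every $B$ if $S_0t_{\rm m}\le2$.*

Set $t_{\rm m}=1$. Eq. (9) factorizes as

$$
k(s,w)=\alpha_0^2e^{-s-w}n(w),\qquad n(w)=\int_0^w\!\!\int_0^w\!du\,du'\,e^{u+u'}a(u)\cdot a(u').
$$

Put $q(w)=e^{2w}+2S_0n(w)$ and $\tilde g(s)=e^{-s}g(s)$. Since $q(0)=1$,

$$
\frac{Q+E}{\alpha_0}=\int_0^t\!\!\int_0^t\!ds\,dw\;q\big(\min(s,w)\big)\,\overline{\tilde g(s)}\,\tilde g(w)
=\Big|\int_0^t\!\tilde g\,\Big|^2+\int_0^t\!dw\,q'(w)\Big|\int_w^t\!\tilde g\,\Big|^2 .
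$$

This is non-negative if $q'\ge0$. Differentiation gives

$$
q'(w)=2e^{2w}\Big[1+2S_0\int_0^w\!d\tau\,e^{-\tau}\big(\cos^2\theta+\sin^2\theta\cos b\tau\big)\Big].
$$

Only the last term can be negative, and only if $b>0$. It involves

$$
\int_0^w\!d\tau\,e^{-\tau}\cos b\tau=\frac{1+e^{-w}(b\sin bw-\cos bw)}{1+b^2}.
$$

The lowest local minimum for $w>0$ is at $bw=3\pi/2$, with value $(1-be^{-3\pi/(2b)})/(1+b^2)$. Thus Eq. (10) implies $q'\ge0$.

For $b\le3.6$ we have $b\ln b<3\pi/2$, so the left side of Eq. (10) is negative. For $S_0t_{\rm m}\le2$, use $4(b-1)<1+b^2$. ∎

## 5. Two-level system with general noise: proving complete positivity

Let $\Omega\subseteq\{0,\pm B\}$ be the set of frequencies that occur in $a(t)$.

**Result 2.** *Consider the system (5). Suppose that $m_0<\infty$ and that $S>0$ on $\Omega$. Then there is $\lambda_0>0$ such that $\Lambda(t)$ is completely positive for all $\lambda\le\lambda_0$ and all $t\ge0$. If moreover $m_1<\infty$ and $S>0$ on $[-B_0,B_0]$, one $\lambda_0$ serves for all $\theta$ and all $B\le B_0$.*

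The first statement covers an Ohmic bath with exponential cut-off at any positive temperature. The second includes the over-damped regime, where relaxation is faster than precession.

Take $\lambda\le1$, and set $B_0=B$ for the first statement. Norms are those of $L^2[0,t]$, or of $L^2(J)$ when marked by an interval $J$.

Each $p_s$ lies in $V={\rm span}\{e^{-i\omega u}:\omega\in\Omega\}$, which is a subspace of

$$
V_B={\rm span}\Big\{1,\ \frac{\sin Bu}{B},\ \frac{1-\cos Bu}{B^2}\Big\}.
$$

Both spaces are translation invariant. The basis of $V_B$ is continuous in $B$, including at $B=0$, and is linearly independent on every interval.

Cut $[0,t]$ into intervals $J$ of equal length $\ell$. On each $J$, let $p$ equal $p_{s_J}$, where $s_J$ is the left end of $J$. Since $|\xi|\le m_0$, Eq. (6) and the Cauchy-Schwarz inequality give

$$
\|g-p\|_J\le4\lambda^2m_0\ell\,\|g\|_J. \tag{11}
$$

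### 5.1. Complete positivity at short times

At short times $Q$ is nearly degenerate, so we cannot treat $E$ as a perturbation of it. Instead we show that $E$ is itself non-negative.

As $t\to0$, Eq. (9) gives $k(s,w)=\alpha_0^2w^2[1+o(1)]$, uniformly in $w\le s\le t$, $\theta$ and $B\le B_0$. Hence

$$
E=4\lambda^2\alpha_0^2\big[M(g)+o(t^3)\|g\|^2\big],
$$

where

$$
M(g)=\int_0^t\!\!\int_0^t\!ds\,dw\,\min(s,w)^2\,\bar g(s)g(w)=\int_0^t\!dw\,2w\Big|\int_w^t\!g\,\Big|^2 .
$$

The form $M$ has norm at most $t^3$ and vanishes only on the zero function. Rescaling $[0,t]$ to $[0,1]$ maps $V_B$ to $V_{Bt}$. By compactness there is then an absolute constant $c_1>0$ with $M(p)\ge c_1t^3\|p\|^2$ for all $p\in V_B$ and $Bt\le1$.

Using Eq. (11) with a single interval, $M(g)\ge[c_1-O(t)]\,t^3\|g\|^2$. So $E\ge0$ up to a time $t_0>0$ that is independent of $\lambda$, $\theta$, $v$ and $B\le B_0$. Since $Q\ge0$, we have $W(t)\ge0$ for $t\le t_0$.

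### 5.2. Complete positivity at all later times

For $t\ge t_0$ we show that $Q$ dominates $E$. Appendix A gives constants $c_2,T>0$, independent of $\lambda$ and $t$, and a choice of $\ell\in[t_0,2T]$, such that

$$
Q(p)\ge c_2\|p\|^2. \tag{12}
$$

Under the hypotheses of the second statement, these constants are uniform in $\theta$ and $B\le B_0$. The form $Q$ has norm at most $2m_0$. So Eqs. (11) and (12) imply $Q(g)\ge\frac12c_2\|g\|^2$ for all $t\ge t_0$, once $\lambda$ is small enough.

Next, the first expression in Eq. (8) gives

$$
|E|\le2\int_0^t\!d\tau\,|\alpha(\tau)|D(\tau),\qquad D(\tau)=\int_\tau^t\!ds\,|g(s)|\,\big|p_s(s-\tau)-g(s-\tau)\big| .
$$

By Eq. (6) and Cauchy-Schwarz, $D(\tau)\le4\lambda^2m_0\tau\|g\|^2$. If $m_1<\infty$, then $|E|\le8\lambda^2m_0m_1\|g\|^2$. This is at most $Q(g)$ for small $\lambda$, which proves the second statement.

For the first statement we also need a bound on $D$ that does not grow with $\tau$. The fixed space $V$ is finite-dimensional and consists of bounded functions. Since $\ell\ge t_0$, it follows that $\sup_{\mathbb R}|p_{s_J}|\le C\|p\|_J$. Eqs. (6) and (11) then give $\sup_{\mathbb R}|p_s|\le C'\|g\|_J$ for $s\in J$.

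Summing over the intervals yields $D(\tau)\le C''\|g\|^2$, with $C''$ independent of $\tau$, $t$ and $\lambda$. Therefore

$$
|E|\le2\|g\|^2\int_0^\infty\!d\tau\,|\alpha(\tau)|\,\min\big(4\lambda^2m_0\tau,\;C''\big).
$$

The integral tends to zero with $\lambda$, by dominated convergence. So $Q+E\ge0$ for all $t\ge t_0$ when $\lambda$ is small. ∎

### 5.3. Why a condition on the spectrum is needed

Take $\theta=\pi/2$, $B>0$ and the zero-temperature kernel $\alpha(\tau)=(1+i\tau)^{-4}$. It has $S(B)>0$ and $S(-B)=0$. The population $P$ of the upper level obeys

$$
\dot P=\lambda^2\big[\gamma_--(\gamma_++\gamma_-)P\big],\qquad \gamma_\pm(t)=2\,{\rm Re}\int_0^t\!d\tau\,\alpha(\tau)e^{\pm iB\tau}.
$$

Integration by parts gives $\gamma_+=S(B)+O(t^{-4})$ and $\gamma_-=2\sin(Bt)/(Bt^4)+O(t^{-5})$. Solutions of the homogeneous equation decay exponentially, so substitution shows that

$$
P(t)=\frac{2\lambda^2}{Bt^4}\,{\rm Im}\frac{e^{iBt}}{\lambda^2S(B)+iB}+O(t^{-5}).
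$$

This takes negative values at late times, for every $\lambda$.

## 6. Three or more levels: disproving positivity

**Result 3.** *Suppose that $\Gamma$ has three distinct eigenvalues $y_0,y_1,y_2$ whose spectral projectors obey*

$$
\Pi_1H\Pi_0\neq0,\qquad \Pi_2H\Pi_0\neq0. \tag{13}
$$

*Then there are orthogonal unit vectors $\psi_t,\phi_t$ and a constant $\beta\ne0$, all independent of $\alpha$ and $\lambda$, such that for every $\alpha$ and $\lambda$*

$$
\langle\phi_t|\,\Lambda(t)\big(|\psi_t\rangle\langle\psi_t|\big)\,|\phi_t\rangle=-\frac{17}{1350}\,\lambda^4\alpha_0^2\beta^2\,t^6+o(t^6)\qquad(t\to0). \tag{14}
$$

*Here $\beta$ is real, so $\Lambda(t)$ violates positivity at all sufficiently small $t>0$.*

For $N\ge3$, condition (13) holds on an open dense set of pairs $(H,\Gamma)$. It also holds whenever $\Gamma$ has at least three distinct eigenvalues and shares no non-trivial invariant subspace with $H$. In that case $H$ links the eigenspaces of $\Gamma$ into a connected graph, which must have a vertex with two neighbours.

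### 6.1. Choosing the states

The aim is to suppress the second-order transition probability, which is never negative, and so expose the fourth-order one.

Write $\Delta=\Gamma-y_0$ and $\dot\Gamma=i[H,\Gamma]$. Let $\mathcal K$ be the range of $\Delta$, on which $\Delta$ is invertible. A vector space is not the union of two proper subspaces, so there is a unit vector $e=\Pi_0e$ with $\Pi_1He\ne0$ and $\Pi_2He\ne0$.

The vector $\dot\Gamma e=-i\Delta He$ lies in $\mathcal K$ and has components in two eigenspaces of $\Gamma$. It is therefore linearly independent of $\Gamma\dot\Gamma e$. We can thus pick a unit vector $\psi\in\mathcal K$ with

$$
\langle e|\dot\Gamma|\psi\rangle=0,\qquad \beta\equiv\langle e|\dot\Gamma\Gamma|\psi\rangle>0 .
$$

These conditions make $\psi$ and $\Delta\psi$ independent. Hence $\Delta\psi$ and $\Delta^2\psi$ are independent too. For any real $z$ and complex $z'$, there are then $\chi_0,\chi_1\in\mathcal K$ with

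$$
\langle\chi_0|\Delta|\psi\rangle=0,\qquad\langle\chi_0|\Delta^2|\psi\rangle=z,\qquad\langle\chi_1|\Delta|\psi\rangle=z'.
$$

Set

$$
\chi=\chi_0+t\chi_1,\qquad \phi_t=e+t\chi,\qquad\psi_t=\psi-t\langle\chi|\psi\rangle\,e .
$$

The norms of $\phi_t$ and $\psi_t$ tend to one, so normalizing them will not alter Eq. (14).

Abbreviate $\langle\!\langle Y\rangle\!\rangle=\langle\phi_t|Y|\psi_t\rangle$. Since $e\perp\mathcal K$, we have exactly

$$
\langle\!\langle\Gamma^k\rangle\!\rangle=t\,\langle\chi|\Gamma^k-y_0^k|\psi\rangle .
$$

In particular $\langle\!\langle1\rangle\!\rangle=0$. For time arguments in $[0,t]$, Taylor expansion gives

$$
\langle\!\langle\Gamma(u)\rangle\!\rangle=z't^2+ut\,\langle\chi_0|\dot\Gamma|\psi\rangle+\tfrac12u^2\langle e|\ddot\Gamma|\psi\rangle+O(t^3), \tag{15}
$$

$$
\langle\!\langle\Gamma(u)\Gamma(u')\rangle\!\rangle=zt+\beta u+O(t^2), \tag{16}
$$

$$
\big|\langle\!\langle\Gamma(u_1)\cdots\Gamma(u_k)\rangle\!\rangle\big|\le C^kt. \tag{17}
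$$

The last bound holds because the product differs from $\Gamma^k$ by at most $kt\|\dot\Gamma\|\|\Gamma\|^{k-1}$.

Finally choose $z'=-\frac12\langle\chi_0|\dot\Gamma|\psi\rangle-\frac16\langle e|\ddot\Gamma|\psi\rangle$. This makes $\int_0^tdu\,\langle\!\langle\Gamma(u)\rangle\!\rangle=O(t^4)$.

### 6.2. Evaluating the probability

Expand $\Lambda(t)$ in its convergent time-ordered series. The term of order $\lambda^{2n}$ is an integral over a region of volume $t^{2n}/(2^nn!)$. Its integrand is a sum of $4^n$ terms

$$
\pm\,\langle\!\langle Y\rangle\!\rangle\,\overline{\langle\!\langle Y'\rangle\!\rangle},
$$

each multiplied by $n$ factors of $\alpha$ or $\bar\alpha$. Here $Y$ and $Y'$ are products that contain $2n$ factors $\Gamma(\cdot)$ between them. A term vanishes if either product is empty, since $\langle\!\langle1\rangle\!\rangle=0$.

*The term $n=1$.* By Eq. (15) and the continuity of $\alpha$, this is

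$$
\lambda^2\!\int_0^t\!\!\int_0^t\!ds\,du\,\alpha(s-u)\,\overline{\langle\!\langle\Gamma(s)\rangle\!\rangle}\,\langle\!\langle\Gamma(u)\rangle\!\rangle=\lambda^2\alpha_0\Big|\int_0^t\!du\,\langle\!\langle\Gamma(u)\rangle\!\rangle\Big|^2+o(t^6)=o(t^6).
$$

*The terms $n\ge3$.* By Eq. (17) and $|\alpha|\le\alpha_0$, their sum is $O(t^8)$.

*The term $n=2$.* Contributions with three factors on one side and one on the other are $O(t^4\cdot t\cdot t^2)=O(t^7)$. Those with two factors on each side are $O(t^6)$. In these we may replace $\alpha$ by $\alpha_0$, at a cost of $o(t^6)$.

With $\Gamma_j=\Gamma(tx_j)$, we are left with the two-plus-two part of

$$
\lambda^4\alpha_0^2t^4\int_{\mathcal S}d^4x\;[\Gamma_1,[\Gamma_2,[\Gamma_3,[\Gamma_4,|\psi_t\rangle\langle\psi_t|\,]]]],
$$

where $\mathcal S$ is the region $0<x_2<x_1<1$, $0<x_4<x_3<x_1$.

There are six such terms, each with a plus sign. They have the form $\langle\!\langle\Gamma_i\Gamma_j\rangle\!\rangle\overline{\langle\!\langle\Gamma_k\Gamma_l\rangle\!\rangle}$ with $i<j$ and $k<l$. They come in conjugate pairs, from the splittings $(12|34)$, $(13|24)$ and $(14|23)$. By Eq. (16), the probability is $\lambda^4\alpha_0^2t^6I(z)+o(t^6)$, with

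$$
I(z)=2\int_{\mathcal S}d^4x\,(z+\beta x_1)\big(3z+2\beta x_2+\beta x_3\big).
$$

The integrals of $1,\ x_1,\ x_2,\ x_3,\ x_1x_2,\ x_1x_3$ over $\mathcal S$ are $\frac18,\ \frac1{10},\ \frac1{20},\ \frac1{15},\ \frac1{24},\ \frac1{18}$. Hence

$$
I(z)=\tfrac34z^2+\tfrac{14}{15}z\beta+\tfrac5{18}\beta^2=\tfrac34\Big(z+\tfrac{28}{45}\beta\Big)^2-\tfrac{17}{1350}\beta^2. \tag{18}
$$

Taking $z=-28\beta/45$ proves Eq. (14). ∎

The failure comes from operator ordering. The exact dynamics in a Gaussian environment orders all four operators in time, which replaces $I(z)$ by the perfect square $3(z/2+\beta/3)^2$. Eq. (1) keeps each correlated pair together, and the square is lost.

### 6.3. Spin-one: a fourth-order violation at a fixed time

For a spin-one with $H=-BS_z$, $\Gamma=S_x$ and $B\ne0$, the second-order term can be removed exactly. Use the Cartesian representation $(n\cdot S)\psi=i\,n\times\psi$, and take

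$$
\phi_t=(\cos\vartheta,\sin\vartheta,0),\qquad\psi_t=(-\sin\vartheta,\cos\vartheta,0),\qquad\vartheta=\tfrac{28}{45}Bt .
$$

The operator $\Gamma(u)=S_x\cos Bu+S_y\sin Bu$ maps the $xy$-plane to the $z$-axis, and the $z$-axis into that plane. So the amplitude $\langle\!\langle\cdot\rangle\!\rangle$ of every odd product vanishes. Also $\langle\!\langle1\rangle\!\rangle=0$, and

$$
\langle\!\langle\Gamma(u)\Gamma(u')\rangle\!\rangle=\sin(\vartheta-Bu)\cos(\vartheta-Bu')=\vartheta-Bu+O(t^3).
$$

This is Eq. (16) with $\beta=-B$ and $z=-28\beta/45$. At any fixed $t$, the probability is therefore

$$
\lambda^4P_4(t)+O(\lambda^6),\qquad P_4(t)=-\tfrac{17}{1350}\alpha_0^2B^2t^6+o(t^6), \tag{19}
$$

where $P_4$ does not depend on $\lambda$. Thus the violation survives at fixed small times as $\lambda\to0$.

## 7. Arbitrary systems: restoring complete positivity at fourth order

Assume $m_1<\infty$ and define the dissipative rate $\gamma=4\lambda^2\|\Gamma\|^2m_0$. Let $\mathcal D\rho={\rm tr}(\rho)\,\mathbb 1/N$ be the completely depolarizing channel. We consider the equation

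$$
\dot\rho=\lambda^2\mathcal L(t)\rho+\varepsilon\,(\mathcal D\rho-\rho), \tag{20}
$$

and call its propagator $\Lambda_\varepsilon(t)$. In this section $H$ may depend on time, with $\Gamma(t)$ the corresponding interaction-picture operator.

Let $\Phi(t,s)$ be the exact reduced evolution in a Gaussian environment with kernel $\alpha$, started in a factorized state at time $s$. We write $\|\cdot\|_\diamond$ for the diamond norm, which is submultiplicative and equals one on channels.

**Result 4.** *Suppose that*

$$
N^2\gamma t_{\rm m}\le1,\qquad\varepsilon\ge2N^2\gamma^2t_{\rm m}. \tag{21}
$$

*Then $\Lambda_\varepsilon(t)$ is completely positive for all $t\ge0$. More precisely, there are channels $\Psi(t)$ such that*

$$
\Lambda_\varepsilon(t)=e^{-\varepsilon t}\,\Phi(t,0)+(1-e^{-\varepsilon t})\,\Psi(t). \tag{22}
$$

*In particular $\|\Lambda_\varepsilon(t)-\Phi(t,0)\|_\diamond\le2\varepsilon t$. The smallest $\varepsilon$ allowed by Eq. (21) is of order $\lambda^4$. No correction to the generator that is uniformly $o(\lambda^4)$ can ensure even positivity for all systems.*

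No condition is placed on level spacings or on zeros of the spectrum. The physical environment need not be Gaussian for complete positivity to hold, because Eq. (20) involves only $\alpha$.

The proof represents $\Lambda_\varepsilon$ as a mixture of exact evolutions, restarted at a random time. Consider the residual

$$
\mathcal R(t,s)=\partial_t\Phi(t,s)-\lambda^2\mathcal L(t)\Phi(t,s).
$$

It is continuous, preserves Hermiticity, and has traceless output. Appendix B shows that

$$
\|\mathcal R(t,s)\|_\diamond\le2\gamma^2t_{\rm m}+4\lambda^2\|\Gamma\|^2\int_{t-s}^t\!d\tau\,|\alpha(\tau)|. \tag{23}
$$

The last term vanishes at $s=0$. Its integral over $0\le s\le t$ is at most $\gamma t_{\rm m}$.

We seek trace-preserving maps $\mathcal Y(s)$ such that

$$
\Lambda_\varepsilon(t)=e^{-\varepsilon t}\Phi(t,0)+\varepsilon\int_0^t\!ds\,e^{-\varepsilon(t-s)}\Phi(t,s)\mathcal Y(s). \tag{24}
$$

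The right side preserves the trace, so following it by $\mathcal D$ gives $\mathcal D$. Differentiating, we find that it solves Eq. (20) provided

$$
\mathcal Y(t)=\mathcal D-\varepsilon^{-1}e^{-\varepsilon t}\mathcal R(t,0)-\int_0^t\!ds\,e^{-\varepsilon(t-s)}\mathcal R(t,s)\mathcal Y(s). \tag{25}
$$

This is a linear Volterra equation with a bounded continuous kernel. Iteration from $\mathcal Y=\mathcal D$ therefore converges to its solution, uniformly on bounded intervals.

We claim that every iterate is a channel. Insert channels $\mathcal Y(s)$ on the right of Eq. (25). By Eqs. (21) and (23), the new iterate obeys

$$
\|\mathcal Y(t)-\mathcal D\|_\diamond\le\frac{2\gamma^2t_{\rm m}}{\varepsilon}\Big[e^{-\varepsilon t}+(1-e^{-\varepsilon t})\Big]+\gamma t_{\rm m}\le\frac2{N^2}.
$$

Now apply $\mathcal Y(t)$ to half of a maximally entangled state. The part $\mathcal D$ gives $\mathbb 1/N^2$. The remainder is Hermitian and traceless, with trace norm at most $2/N^2$. Its eigenvalues are therefore at least $-1/N^2$, and the sum is a positive matrix.

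By Choi's theorem [24], the new iterate is completely positive. It also preserves the trace, which proves the claim. The limit $\mathcal Y$ is thus a channel, and Eq. (24) gives Eq. (22).

For the last assertion, take the spin-one of Section 6.3 and fix $t$ with $P_4(t)<0$. A change of size $o(\lambda^4)$ in the generator changes the propagator at that time by $o(\lambda^4)$. By Eq. (19), the probability stays negative for small $\lambda$. ∎

Eq. (20) is generally not of Lindblad form. The negative rate in Eq. (1) is of order $\lambda^2$, so the added term cannot cancel it at weak coupling. Complete positivity still relies on the time dependence of the parameters.

## 8. Conclusions

Keeping the time dependence of the Bloch-Redfield parameters gives complete positivity for the spin-boson model, well outside the regime studied in Ref. [4]. For generic systems with three or more levels it does not give even positivity, however weak the coupling. Whitney's question therefore has a negative answer.

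The violation we found is of fourth order, which is consistent with the equation's good numerical record [10]. A fourth-order term suffices to restore complete positivity at all times, without altering what second-order perturbation theory determines.

Some points remain open. The threshold in Result 2 is not explicit. The factor $N^2$ in Result 4 makes the repair costly for many-body systems, and a local version would be valuable. Finally, we have not classified the unrepaired equation when $\Gamma$ has only two distinct eigenvalues, beyond the traceless two-level case.

## Appendix A. The lower bound on $Q$

We prove Eq. (12), starting with large $t$. Define

$$
\mu(\ell)=\int_0^\infty\!d\tau\,\min(\tau,\ell)\,|\alpha(\tau)|.
$$

Since $m_0<\infty$, we have $\mu(\ell)/\ell\to0$ as $\ell\to\infty$. The integral of $|\alpha(s-u)|$ over $s\in J$, $u\notin J$ equals $2\mu(\ell)$.

Let $Q_J$ be the part of $Q$ that comes from $J\times J$. Applying $2|p(s)p(u)|\le|p(s)|^2+|p(u)|^2$ to the remaining parts gives

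$$
Q(p)\ge\sum_J\Big[Q_J(p)-2\mu(\ell)\sup_J|p|^2\Big]. \tag{A.1}
$$

*Fixed frequencies.* On $J$ write $p=\sum_{\omega\in\Omega}d_\omega e^{-i\omega u}$, and let $|d|^2=\sum_\omega|d_\omega|^2$. This sum obeys $|p|^2\le3|d|^2$ on the whole line. Extending the $u$-integral in $Q_J$ to the whole line thus costs at most $6\mu(\ell)|d|^2$.

The extended integral multiplies $e^{-i\omega s}$ by $S(\omega)$. Cross terms between different frequencies, if present, integrate over $J$ to $O(1/B)|d|^2$. Hence

$$
Q_J(p)=\ell\sum_\omega S(\omega)|d_\omega|^2+o(\ell)|d|^2,\qquad\|p\|_J^2=[\ell+o(\ell)]\,|d|^2 .
$$

So for $\ell$ at least some $T_2\ge t_0$, each bracket in Eq. (A.1) is at least $\frac12(\min_\Omega S)\|p\|_J^2$. If $S>0$ on $[-B_0,B_0]$, this estimate is uniform in $\theta$ and in $B_1\le B\le B_0$, for any $B_1>0$.

*Small fields.* This case is needed only for the uniform statement. If $B\ell\le2$, rescaling and compactness give an absolute constant $C$ with

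$$
\sup_J|p|^2+\ell^2\sup_J|p'|^2\le C\|p\|_J^2/\ell\qquad(p\in V_B).
$$

Replacing $p(u)$ by $p(s)$ in $Q_J$ costs at most $2\ell\mu(\ell)\sup_J|p|\sup_J|p'|$. Extending the $u$-integral then costs at most $2\mu(\ell)\sup_J|p|^2$. Each bracket in Eq. (A.1) is therefore at least

$$
\big[S(0)-5C\mu(\ell)/\ell\big]\,\|p\|_J^2 .
$$

Choose $T_1\ge t_0$ so that the prefactor exceeds $S(0)/2$ for $\ell\ge T_1$. Then set $B_1=1/T_1$.

*Choice of intervals.* Let $T=\max(T_1,T_2)$, or $T=T_2$ for a fixed model. For $t>2T$, choose $\ell\in[T_1,2T_1]$ in the small-field case $B\le B_1$, and $\ell\in[T_2,2T_2]$ otherwise. The estimates above then give Eq. (12).

For $t_0\le t\le2T$ use a single interval, for which

$$
Q(p)=\int\frac{d\omega}{2\pi}\,S(\omega)\Big|\int_0^t\!du\,p(u)e^{i\omega u}\Big|^2 .
$$

If $p\ne0$, the inner integral is a non-zero entire function of $\omega$. Since $S>0$ on an interval, $Q(p)>0$. The ratio $Q(p)/\|p\|^2$ is continuous in $t\in[t_0,2T]$, in $B\in[0,B_0]$, and in the unit coefficient vector of $p\in V_B$. It therefore has a positive minimum, which completes the proof.

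## Appendix B. The residual of the exact dynamics

Since $\alpha$ is positive-definite, there are bosonic annihilation operators with $[b_t,b_u^\dagger]=\alpha(t-u)$. Take $x(t)=b_t+b_t^\dagger$ in the vacuum $|0\rangle$. By Wick's theorem, every Gaussian environment with kernel $\alpha$ gives the same reduced dynamics as this one.

Let $U(t,s)$ be the unitary propagator of $\lambda\Gamma(t)x(t)$. On vectors with finitely many bosons, the $n$th term of its Dyson series is $O(C^n/\sqrt{n!})$. This justifies the term-by-term manipulations below.

For $s\le u\le t$ and system operators $A,A'$, define

$$
\mathsf V_A=U(t,u)\,A\,U(u,s)|0\rangle,\qquad \Phi^u_{A,A'}\,\rho={\rm tr}_{\rm env}\big[\mathsf V_A\,\rho\,\mathsf V_{A'}^\dagger\big].
$$

Then $\|\mathsf V_A\|\le\|A\|$ and $\Phi^u_{1,1}=\Phi(t,s)$. Any map $\rho\mapsto{\rm tr}_{\rm env}[\mathsf V\rho\mathsf V'^\dagger]$ has diamond norm at most $\|\mathsf V\|\|\mathsf V'\|$.

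Commuting $b_t$ through to the vacuum gives

$$
b_t\mathsf V_A=-i\lambda\int_s^t\!dw\,\alpha(t-w)\,\mathsf V_A^{(w)}, \tag{B.1}
$$

where $\mathsf V_A^{(w)}$ has an extra factor $\Gamma(w)$ inserted at time $w$. Thus $\|b_t\mathsf V_A\|\le\lambda m_0\|\Gamma\|\|A\|$. The Schrödinger equation gives

$$
\partial_t\Phi^u_{A,A'}\rho=-i\lambda\Big[\Gamma(t),\ {\rm tr}_{\rm env}\big(b_t\mathsf V_A\,\rho\,\mathsf V_{A'}^\dagger+\mathsf V_A\,\rho\,(b_t\mathsf V_{A'})^\dagger\big)\Big]. \tag{B.2}
$$

Hence $\|\partial_t\Phi^u_{A,A'}\|_\diamond\le\gamma\|A\|\|A'\|$.

The map $\rho\mapsto A[\Phi(t,s)\rho]A'^\dagger$ obeys the same bound on its derivative, and it equals $\Phi^u_{A,A'}$ at $t=u$. The two maps therefore differ by at most

$$
2\gamma(t-u)\|A\|\|A'\| . \tag{B.3}
$$

For $A=A'=1$, Eqs. (B.1) and (B.2) give the exact equation

$$
\partial_t\Phi(t,s)\rho=-\lambda^2\int_s^t\!du\,\Big[\Gamma(t),\ \alpha(t-u)\,\Phi^u_{\Gamma(u),1}\rho-\overline{\alpha(t-u)}\,\Phi^u_{1,\Gamma(u)}\rho\Big].
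$$

Use Eq. (B.3) to move $\Gamma(u)$ outside $\Phi$. The error is at most

$$
4\lambda^2\|\Gamma\|^2\cdot2\gamma m_1=2\gamma^2t_{\rm m}.
$$

What remains is $\lambda^2\mathcal L(t)\Phi(t,s)$, except that the integral defining $\Xi$ starts at $s$ instead of $0$. The missing range contributes at most $4\lambda^2\|\Gamma\|^2\int_{t-s}^td\tau\,|\alpha(\tau)|$. This proves Eq. (23).
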